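\documentclass[12pt,centertags,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage{charter}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PSL}{{\rm PSL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\diff}{{\rm d}}
\newcommand{\ddc}{{\rm dd^c}}
\newcommand{\del}{\partial}
\newcommand{\dist}{\mathop{\mathrm{dist}}\nolimits}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}

\title{Random products of matrices: a short proof of the Sobolev spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

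\begin{document}

\begin{abstract}
We give a short proof of a theorem of Dinh, Kaufmann and Wu: for a non-elementary random walk on $\SL_2(\C)$ with finite first moment, the iterates of the transfer operator converge exponentially fast to the stationary measure in Sobolev norm. The argument consists of an integration by parts and the study of an approximate eigenvector. It needs only a moment of order $1/2$, and it also yields the exponential equidistribution of the images of every point.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

Consider a probability measure $\mu$ on the group $G=\PSL_2(\C)$ of M\"obius transformations of $\P^1$. Composing independent transformations with law $\mu$ gives a random walk, whose classical theory can be found in \cite{BL}. Dinh, Kaufmann and Wu \cite{DKW} discovered that this walk has a spectral gap on the Sobolev space $W^{1,2}$ under a weak moment condition. The purpose of this note is to simplify the proof of their theorem.

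\vskip5pt

The \textbf{transfer operator} of $\mu$, denoted by $f_\mu^*$ in \cite{DKW}, acts on continuous functions by
\begin{equation} \label{eq:P}
Ph(x):=\int_G h(gx)\,\diff\mu(g).
\end{equation}
Its dual is the convolution $m\mapsto \mu*m$ on measures, and $P^n$ is the transfer operator of the convolution power $\mu^{*n}$. A probability measure $\nu$ on $\P^1$ is \textbf{stationary} when $\mu*\nu=\nu$. We call $\mu$ \textbf{non-elementary} when no non-empty finite subset of $\P^1$ is invariant under $\supp(\mu)$ and no compact subgroup of $G$ contains $\supp(\mu)$. For $g\in G$, we write $\|g\|$ for the operator norm of a lift of $g$ to $\SL_2(\C)$, so that $\|g^{-1}\|=\|g\|\geq 1$.

Let $\omega$ be the Fubini--Study form of mass one. Square integrable $(1,0)$-forms make up a complex Hilbert space $L^2_{(1,0)}$ for the product $(\phi,\psi):=\int_{\P^1} i\phi\wedge\overline\psi$. The space $W^{1,2}$ consists of the real integrable functions $h$ such that $\del h\in L^2_{(1,0)}$, with the norm
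$$\|h\|_{W^{1,2}}:=|\lp\omega,h\rp|+\|\del h\|_{L^2}.$$
This is the usual Sobolev space. It is complete, it embeds continuously in $L^1$, and smooth functions are dense in it.

\begin{theorem} \label{thm:main}
Suppose that $\mu$ is non-elementary and that
$$M:=\int_G \sqrt{\log\|g\|}\,\diff\mu(g)<+\infty.$$
Then $P$ defines a bounded operator on $W^{1,2}$ and $\mu$ has a unique stationary measure $\nu$. This measure extends to a continuous linear form on $W^{1,2}$, and for some constants $A>0$ and $0<\lambda<1$ we have
\begin{equation} \label{eq:main}
\big\|P^nh-\lp\nu,h\rp\big\|_{W^{1,2}}\leq A\lambda^n\|\del h\|_{L^2}\quad\text{for all } h\in W^{1,2} \text{ and } n\geq 0.
\end{equation}
Moreover, every polar set has zero $\nu$-measure.
\end{theorem}

A finite first moment $\int_G\log\|g\|\,\diff\mu(g)$ implies $M<+\infty$, so this statement contains Theorems 1.1 and 2.10 of \cite{DKW}. The same authors observed later that a moment of order $1/2$ is enough \cite[Remark 3.7]{DKW:LLT}. Under an exponential moment condition, a spectral gap on H\"older spaces goes back to Le Page \cite{LePage}.

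We keep the plan of \cite{DKW}, which is to control the mean value of $P^nh$ and its derivative separately. Both steps become shorter.

For the mean value, \cite{DKW} uses the Moser--Trudinger inequality and a comparison of several Sobolev norms. We replace them by Stokes' formula, applied to the potential of $g_*\omega-\omega$. This potential is the norm cocycle. Its Sobolev norm is estimated in \cite[Lemma A.6]{DKW} by explicit integration, for use in the Central Limit Theorem.

For the derivative, \cite{DKW} follows \cite{DKW:corr} and examines forms $\phi$ for which $\|P\phi\|_{L^2}$ is close to $\|\phi\|_{L^2}$. The measures $i\phi\wedge\overline\phi$ then accumulate on a measure that is only known to be invariant under the quotients $g_1g_2^{-1}$, with $g_1,g_2\in\supp(\mu)$. Reaching a contradiction takes all the convolution powers of $\mu$, the existence of loxodromic elements, an appendix on products of M\"obius maps and a case analysis. We use the same measures, but take for $\phi$ an approximate \emph{eigenvector} of $P$. The limit is then invariant under $\supp(\mu)$ itself, which is ruled out at once by a lemma of Furstenberg \cite{Furstenberg}.

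The passage from spectral radius one to almost invariant vectors, and then to an invariant measure, is a classical idea in the theory of non-amenable groups and their quasi-regular representations. See Derriennic--Guivarc'h \cite{DG}, Guivarc'h \cite{Guivarch}, Shalom \cite{Shalom} and the survey \cite{Bekka}. We borrow this idea, but need none of the theorems of that theory. No result on random matrices is assumed below.

\vskip5pt

The uniqueness of $\nu$ is due to Furstenberg, see \cite[II.4.1]{BL}. We recover it from the following consequence of \eqref{eq:main}.

\begin{theorem} \label{thm:points}
Under the hypotheses of Theorem \ref{thm:main}, fix $\gamma$ with $\sqrt\lambda<\gamma<1$. For each $0<\beta\leq1$ there is a constant $A_\beta$ such that
$$\big|\lp\mu^{*n}*\delta_a-\nu,\varphi\rp\big|\leq A_\beta\|\varphi\|_{\mathcal C^\beta}\gamma^{\beta n}$$
for all $a\in\P^1$, $n\geq0$ and $\varphi\in\mathcal C^\beta(\P^1)$.
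\end{theorem}

Exponential equidistribution is obtained in \cite[Theorem 1.2]{DKW} under a moment of order $1+\epsilon$. P\'eneau \cite{Peneau} has since proved it in every dimension and without any moment condition, by a much longer pivoting argument. As for Theorem \ref{thm:main}, our contribution lies in the proof.

\section{The transfer operator on Sobolev space and the stationary measure} \label{sec:main}

In this section we prove Theorem \ref{thm:main}, leaving uniqueness to Section \ref{sec:points}. We first use the moment condition to control mean values, and then non-elementarity to contract derivatives.

By the change of variables formula, each $g\in G$ acts on $L^2_{(1,0)}$ as a unitary operator $g^*$. The map $g\mapsto g^*\phi$ is continuous for smooth $\phi$, hence for every $\phi$ by density. So the Bochner integral $P\phi:=\int_G g^*\phi\,\diff\mu(g)$ defines an operator of norm at most one on $L^2_{(1,0)}$.

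\begin{proposition} \label{prop:mean}
If $M<+\infty$, then $P$ defines a bounded operator on $W^{1,2}$, and every $h\in W^{1,2}$ satisfies
$$\del(Ph)=P(\del h)\qquad\text{and}\qquad|\lp\omega,Ph-h\rp|\leq M\|\del h\|_{L^2}.$$
\end{proposition}

The proof rests on an integration by parts. Set $\ddc:=\frac i\pi\del\overline\del$, so that $\omega=\ddc\log\|v\|$ for any local holomorphic lift $v$ of $\P^1$ to $\C^2\setminus\{0\}$. For a smooth real function $u$ and $h\in W^{1,2}$, Stokes' formula reads
\begin{equation} \label{eq:stokes}
\lp\ddc u,h\rp=-\tfrac1\pi(\del h,\del u).
\end{equation}
If $\omega+\ddc u\geq0$, then $\omega+\ddc u$ is a probability measure, and taking $h=u$ gives the standard estimate
\begin{equation} \label{eq:energy}
\tfrac1\pi\|\del u\|_{L^2}^2=\lp\omega,u\rp-\lp\omega+\ddc u,u\rp\leq\max u-\min u.
\end{equation}

\begin{lemma} \label{lemma:mean}
For $g\in G$ and $h\in W^{1,2}$ we have $|\lp\omega,g^*h-h\rp|\leq\sqrt{\log\|g\|}\,\|\del h\|_{L^2}$.
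\end{lemma}

\begin{proof}
The function $u([v]):=\log\big(\|g^{-1}v\|/\|v\|\big)$ satisfies $\omega+\ddc u=g_*\omega\geq 0$ and $|u|\leq\log\|g\|$. By \eqref{eq:stokes} and \eqref{eq:energy},
$$|\lp\omega,g^*h-h\rp|=|\lp\ddc u,h\rp|\leq\tfrac1\pi\|\del u\|_{L^2}\|\del h\|_{L^2}\leq\sqrt{\tfrac2\pi\log\|g\|}\,\|\del h\|_{L^2}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mean}]
Since $\del(g^*h)=g^*(\del h)$, Lemma \ref{lemma:mean} gives
$$\|g^*h\|_{W^{1,2}}\leq\big(1+\sqrt{\log\|g\|}\,\big)\|h\|_{W^{1,2}}.$$
As for forms, $g\mapsto g^*h$ is then continuous, and $Ph:=\int_G g^*h\,\diff\mu(g)$ converges in $W^{1,2}$ and defines a bounded operator. It agrees with \eqref{eq:P} almost everywhere by Fubini's theorem. The two assertions follow by applying $\del$ and $\lp\omega,\cdot\rp$ under the integral sign.
\end{proof}

\subsection{Contraction for non-elementary measures}

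No moment condition is involved in the next two statements. The first is Furstenberg's lemma, whose proof we recall.

\begin{lemma} \label{lemma:furstenberg}
If $\mu$ is non-elementary, then no probability measure $m$ on $\P^1$ is invariant under $\mu$-almost every $g$.
\end{lemma}

\begin{proof}
Otherwise the stabilizer $H$ of $m$, which is a closed subgroup, contains $\supp(\mu)$. The measure $m$ has no atoms, since the atoms of largest mass would form a finite $H$-invariant set. As $H$ is not compact, it contains a sequence $g_n$ with $\|g_n\|\to\infty$. After extraction, the matrices $g_n/\|g_n\|$ converge to a matrix $B$ of norm one and determinant zero, hence of rank one. Then $g_nx$ tends to the point $[{\rm Im}\,B]$ for every $x\neq[\ker B]$, so for $m$-almost every $x$. Thus $m=(g_n)_*m$ converges to a Dirac mass, which is impossible for a measure without atoms.
\end{proof}

\begin{proposition} \label{prop:gap}
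If $\mu$ is non-elementary, there are constants $A_0>0$ and $0<\lambda<1$ such that $\|P^n\phi\|_{L^2}\leq A_0\lambda^n\|\phi\|_{L^2}$ for all $\phi\in L^2_{(1,0)}$ and $n\geq0$.
\end{proposition}

\begin{proof}
If not, the spectral radius formula shows that the spectrum of $P$ on $L^2_{(1,0)}$ contains a number $\zeta$ with $|\zeta|=1$. Since $\|P\|\leq 1$, the resolvent at $(1+\frac1n)\zeta$ exists. Its norm is at least $n$, because this point is at distance $\frac1n$ from the spectrum. So there are unit vectors $\phi_n$ with $P\phi_n-\zeta\phi_n\to0$. As each $g^*$ is unitary,
$$\int_G\|g^*\phi_n-\zeta\phi_n\|_{L^2}^2\,\diff\mu(g)=2-2\,{\rm Re}\,(P\phi_n,\zeta\phi_n)\longrightarrow0.$$
Along a subsequence, the integrand tends to zero for $\mu$-almost every $g$, and the probability measures $m_n:=i\phi_n\wedge\overline{\phi_n}$ converge weakly to a probability measure $m$.

Multiplying $\phi_n$ by $\zeta$ does not change $m_n$. Hence, by the inequality $\big||a|^2-|b|^2\big|\leq(|a|+|b|)\,|a-b|$ and Cauchy--Schwarz, the total variation of $g^*m_n-m_n$ is at most $2\|g^*\phi_n-\zeta\phi_n\|_{L^2}$. In the limit, $g^*m=m$ for $\mu$-almost every $g$. This contradicts Lemma \ref{lemma:furstenberg}.
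\end{proof}

It remains to sum a geometric series.

\begin{proof}[Proof of Theorem \ref{thm:main}, except uniqueness]
For $h\in W^{1,2}$, put $c_n:=\lp\omega,P^nh\rp$. Propositions \ref{prop:mean} and \ref{prop:gap} give
$$|c_{n+1}-c_n|\leq M\|P^n(\del h)\|_{L^2}\leq MA_0\lambda^n\|\del h\|_{L^2}.$$
So $c_n$ has a limit $L(h)$, which is linear in $h$. With $A:=A_0\big(1+\frac M{1-\lambda}\big)$, we get
$$\|P^nh-L(h)\|_{W^{1,2}}=|c_n-L(h)|+\|P^n(\del h)\|_{L^2}\leq A\lambda^n\|\del h\|_{L^2}.$$
The case $n=0$ shows that $L$ is continuous on $W^{1,2}$, and more precisely that
\begin{equation} \label{eq:L}
|L(h)-\lp\omega,h\rp|\leq A\|\del h\|_{L^2}.
\end{equation}

When $h\in W^{1,2}$ is continuous, $c_n$ is its integral against the probability measure $\nu_n:=\mu^{*n}*\omega$. Smooth functions being dense in $\mathcal C^0$, the $\nu_n$ converge weakly to a probability measure $\nu$, and $\lp\nu,h\rp=L(h)$ for all such $h$. Thus $L$ is the continuous extension of $\nu$, and \eqref{eq:main} holds. Since $P$ preserves $\mathcal C^0$, we can pass to the limit in $\nu_{n+1}=\mu*\nu_n$, so $\nu$ is stationary.

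Finally, a polar set is by definition contained in $\{u=-\infty\}$ for some quasi-subharmonic function $u\in L^1$. We normalize it so that $u\leq-1$ and $\omega+\ddc u\geq0$. Recall that every quasi-subharmonic function $w$ with $\omega+\ddc w\geq0$ is the decreasing limit of smooth functions $w_j$ with $\omega+\ddc w_j\geq0$, see \cite{BK}. Apply this to $w:=\max(u,-k)$ with $k\geq1$. For $j$ large we have $\max(u,-k)\leq w_j\leq0$, because the compact sets $\{w_j\geq0\}$ decrease to the empty set. By \eqref{eq:L} and \eqref{eq:energy},
$$-\lp\nu,w_j\rp\leq-\lp\omega,u\rp+A\sqrt{\pi k}.$$
Letting $j\to\infty$ gives $k\,\nu\{u=-\infty\}\leq-\lp\omega,u\rp+A\sqrt{\pi k}$. Dividing by $k$ and letting $k\to\infty$, we obtain $\nu\{u=-\infty\}=0$.
\end{proof}

\begin{remark}
The order $1/2$ of the moment cannot be lowered. Take $0<p<q<1/2$ and a positive random variable $s$ with a finite moment of order $p$ and an infinite moment of order $q$. Let $\mu$ be the average of the law of the map $z\mapsto e^sz$ and of a finitely supported non-elementary measure. Then $\mu$ is non-elementary and $(\log\|g\|)^p$ is $\mu$-integrable. The function $h:=(1+\log^+|z|)^q$ and its truncations $\min(h,k)$ form a bounded family in $W^{1,2}$, while $Ph=+\infty$ on $\C^*$. So $P$ is not bounded on $W^{1,2}$.
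\end{remark}

\section{Equidistribution of points and uniqueness} \label{sec:points}

We now prove Theorem \ref{thm:points} for the measure $\nu$ constructed in Section \ref{sec:main}. The idea is to use Lemma \ref{lemma:mean} once more, with a map that concentrates $\omega$ near the given point. We equip $\P^1$ with the distance
$$\dist([v],[v']):=\frac{|\det(v,v')|}{\|v\|\,\|v'\|},$$
for which each $g\in G$ is $\|g\|^2$-Lipschitz. The constants implicit in $\lesssim$ do not depend on $a$, $n$ or $\varphi$.

\begin{proof}[Proof of Theorem \ref{thm:points}]
Assume first that $\varphi$ is smooth, $1$-Lipschitz and bounded by $1$. Set $h:=P^n\varphi$ and $T:=\lambda^{-n}\geq1$. We have to compare $h(a)$ with $\lp\nu,\varphi\rp$. After a unitary change of coordinates, $a$ is the point $z=0$. The map $\tau(z):=e^{-2T}z$ satisfies $\log\|\tau\|=T$, so Lemma \ref{lemma:mean} and \eqref{eq:main} give
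\begin{equation} \label{eq:first}
\big|\lp\omega,\tau^*h\rp-\lp\nu,\varphi\rp\big|\leq\sqrt T\,\|\del h\|_{L^2}+\big|\lp\omega,h\rp-\lp\nu,\varphi\rp\big|\lesssim\sqrt T\,\lambda^n=\lambda^{n/2}.
\end{equation}

If $\log\|g\|\leq T/2$, then $\dist(g\tau z,ga)\leq e^{-T}|z|$. The other elements $g$ have $\mu^{*n}$-measure at most $nM\sqrt{2/T}$, by Markov's inequality and the subadditivity of $\sqrt{\log\|g\|}$. Hence
$$|h(\tau z)-h(a)|\leq e^{-T}|z|+2nM\sqrt{2/T}.$$
The function $|z|$ is $\omega$-integrable, so $|\lp\omega,\tau^*h\rp-h(a)|\lesssim(n+1)\lambda^{n/2}$. Together with \eqref{eq:first}, this yields $|h(a)-\lp\nu,\varphi\rp|\lesssim\gamma^n$.

Now let $\|\varphi\|_{\mathcal C^\beta}\leq1$. For $0<\epsilon\leq 1$, convolution on $\SU(2)$ provides a smooth function $\varphi_\epsilon$ with $\|\varphi-\varphi_\epsilon\|_\infty\lesssim\epsilon^\beta$ and $\|\varphi_\epsilon\|_{\mathcal C^1}\lesssim\epsilon^{\beta-1}$. The first case gives
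$$|P^n\varphi(a)-\lp\nu,\varphi\rp|\lesssim\epsilon^\beta+\epsilon^{\beta-1}\gamma^n,$$
and we conclude by choosing $\epsilon=\gamma^n$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Let $\nu'$ be a stationary measure and let $\varphi$ be smooth. We have just seen that $P^n\varphi$ converges uniformly to $\lp\nu,\varphi\rp$. Therefore $\lp\nu',\varphi\rp=\lp\nu',P^n\varphi\rp\to\lp\nu,\varphi\rp$, and $\nu'=\nu$.
\end{proof}

\end{document}
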